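\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\D}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pol}{\mathcal{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The rank 1 real Wishart spiked model:\\
short proofs of the finite $N$ formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M. Y. Mo expressed the largest eigenvalue distribution of a real Wishart
matrix with one spike as a contour integral involving a Fredholm
determinant, and wrote the kernel in terms of Laguerre polynomials. We give
short proofs of all three theorems of his paper. The joint density of the
eigenvalues is obtained by computing the volume of an ellipsoid in two ways
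and applying Cauchy's formula. The same volume identity evaluates the
partition function and the constant in the largest eigenvalue distribution.
The kernel is obtained from a dual basis and one integration by parts. We use
no zonal polynomials, Laplace inversion, multi-orthogonal polynomials or
Riemann--Hilbert problems.
\end{abstract}

\section{Introduction}
Let $N=2n$ be even and let $M>N$. Consider an $N\times M$ matrix $X$ whose
columns are independent centred real Gaussian vectors with covariance
\[
\Sigma=I+\tau vv^T,\qquad |v|=1,\quad \tau>-1,
\]
and let $\lambda_1<\dots<\lambda_N=\lambda_{\max}$ be the eigenvalues of
$S=\frac1M XX^T$. This is the rank 1 case of Johnstone's spiked model
\cite{J}. For large $N$ and $M$, the law of $\lambda_{\max}$ undergoes a
phase transition as $\tau$ grows. The transition was found for complex
matrices in \cite{BBP}. For real matrices it was described by Bloemendal and
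Vir\'ag \cite{BV} and by Mo \cite{Mo2}. Mo's analysis rests on the exact
formulae of \cite{Mo1}, which are the subject of this paper.

When $\tau=0$, the joint probability density function (j.p.d.f.) of the
eigenvalues is the classical one \cite[Section 3.2]{Mu},
\begin{equation}\label{eq:P0}
P_0(\lambda)=Z^{-1}\prod_{j<k}(\lambda_k-\lambda_j)
\prod_{j=1}^N\lambda_j^{\frac{M-N-1}{2}}e^{-\frac M2\lambda_j},
\end{equation}
where $Z$ is a normalization constant. The first theorem gives the j.p.d.f.
for all $\tau$. Throughout, square roots of $t-ax$ are taken with argument
of $t-ax$ in $(-\pi,\pi]$, and
\[
a=\frac{\tau}{2(1+\tau)},\qquad
\kappa=\frac{(n-1)!}{2\pi i\,M^{n-1}(1+\tau)^{M/2}}.
\]
The number $a$ is called $\tilde\tau$ in \cite{Mo1}.

\begin{theorem}\label{thm:jpdf}
The j.p.d.f. of the eigenvalues of $S$ is
\begin{equation}\label{eq:jpdf}
P(\lambda)=\kappa\,P_0(\lambda)\int_\Gamma e^{Mt}
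\prod_{j=1}^N(t-a\lambda_j)^{-\frac12}\,\D t,
\end{equation}
where $\Gamma$ winds once counter-clockwise around the smallest interval
containing $a\lambda_1,\dots,a\lambda_N$.
\end{theorem}

Several proofs are known. Mo gives one by Laplace inversion and one by zonal
polynomials, and Wang \cite{Wa} found the formula independently. Forrester
\cite{F} uses the Fourier representation of a delta function. Onatski,
Moreira and Hallin \cite{OMH} reduce the problem to an integral over the
sphere, as we do. They then expand it in a series and quote formulae of
Dickey and Erd\'elyi. Our proof needs no series, no inversion theorem and no
deformation of an infinite contour.

\begin{remark}
The identity we use, (\ref{eq:ell}) below, is classical. Both it and the idea
of averaging Cauchy's formula belong to Carlson's theory of Dirichlet
averages \cite{C}. The closest argument we know in random matrix theory is
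that of Mergny and Potters \cite[Section 2.2]{MP}. They quote the identity,
with credit to Marcus, and use it to recover the spherical average from an
inverse Laplace transform derived with Jack polynomials. For Theorem
\ref{thm:jpdf} our contribution is only to arrange these ideas into a direct,
self-contained proof.
\end{remark}

Formula (\ref{eq:jpdf}) leads to the orthogonal ensemble with weight
\[
w(x)=e^{-\frac M2x}x^{\frac{M-N-1}{2}}(t-ax)^{-\frac12},\qquad
t\in\Omega=\mathbb C\setminus\{ax:x\ge0\}.
\]
This weight is smooth and bounded on $(0,\infty)$ and decays exponentially.
When $t$ crosses the real axis in $\Omega$, it can only change by a sign
independent of $x$. Hence $w(x)w(y)$ is analytic in $t\in\Omega$. Put
$\epsilon(x)=\frac12\operatorname{sgn}x$ and
$(\epsilon f)(x)=\int_0^\infty\epsilon(x-y)f(y)\,\D y$, and define
\[
\langle f,g\rangle_1=\int_0^\infty fw\;\epsilon(gw)\,\D x,\qquad
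\langle f,g\rangle_2=\int_0^\infty fg\,x^{M-N}e^{-Mx}\,\D x.
\]
The first product is skew-symmetric. The monic orthogonal polynomials of the
second are the Laguerre polynomials
\begin{equation}\label{eq:lag}
L_j(x)=x^j-\frac{j(j+M-N)}{M}x^{j-1}+\cdots,\qquad
h_j=\langle L_j,L_j\rangle_2 .
\end{equation}
We write $\Pol_m$ for the polynomials of degree at most $m$, with
$\Pol_{-1}=\{0\}$.

Choose monic polynomials $r_j$ of degree $j$, and form the column vectors
$\phi=(r_jw)_{j=0}^{N-1}$ and $\psi=\epsilon\phi$. Let
$\M=(\langle r_j,r_k\rangle_1)_{j,k=0}^{N-1}$, and let $\Omega'$ be the set
of $t\in\Omega$ for which $\mu=\M^{-1}$ exists. We shall see that $\Omega'$
omits only isolated points of $\Omega$. For $t\in\Omega'$ define
\begin{equation}\label{eq:K}
\begin{gathered}
S_1(x,y)=-\phi(x)^T\mu\,\psi(y),\qquad
IS_1(x,y)=-\psi(x)^T\mu\,\psi(y),\\
K(x,y)=\begin{pmatrix}S_1(x,y)&-\p_yS_1(x,y)\\
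IS_1(x,y)-\epsilon(x-y)&S_1(y,x)\end{pmatrix}.
\end{gathered}
\end{equation}
Another choice of the $r_j$ replaces $\phi$ by $T\phi$ and $\M$ by $T\M T^T$,
with $T$ unitriangular. So $S_1$, $K$ and $\Pf\M$ do not depend on the
choice, even if it varies with $t$.

For $t\in\Omega'$ and $m=N,N+1$, there is exactly one polynomial
$\pi_m\in L_m+\Pol_{N-1}$ that is skew orthogonal to $\Pol_{N-1}$. These are
the skew orthogonal polynomials of \cite{Mo1}, with the free constant there
set to zero. Proposition \ref{pro:sop} gives them explicitly.

\begin{theorem}\label{thm:ker}
Let $t\in\Omega'$, and let
\[
K_2(x,y)=w(x)\,y(t-ay)w(y)\,
\frac{L_N(x)L_{N-1}(y)-L_N(y)L_{N-1}(x)}{h_{N-1}(x-y)}.
\]
Then
\begin{multline}\label{eq:ker}
S_1(x,y)-K_2(x,y)=\\
\begin{pmatrix}\epsilon(\pi_{N+1}w)(y)&\epsilon(\pi_Nw)(y)\end{pmatrix}
\begin{pmatrix}0&-\frac{Ma}{2h_{N-1}}\\[3pt]
-\frac{Ma}{2h_{N-2}}&\frac{Mt-a(M+N)}{2h_{N-1}}\end{pmatrix}
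\begin{pmatrix}L_{N-2}(x)\\L_{N-1}(x)\end{pmatrix}w(x).
\end{multline}
\end{theorem}

This is where the largest simplification occurs. Mo constructs
multi-orthogonal polynomials of two types and a $4\times4$ Riemann--Hilbert
problem, proves a Christoffel--Darboux formula for it, and then applies a
theorem of Baik. He also needs
$\langle L_{N-1},L_{N-2}\rangle_1\langle L_{N-3},L_{N-4}\rangle_1\ne0$,
whereas we need only that $S_1$ is defined. Earlier, Widom \cite{Wi} obtained
finite rank corrections of this kind from commutator identities. Adler,
Forrester, Nagao and van Moerbeke \cite{AFNM} obtained them for the classical
weights by expanding in a complete system of orthogonal polynomials. Like Mo,
we borrow the differential operator of Adler and van Moerbeke used in
\cite{AFNM}. We then simply observe that it produces all but two elements of
the dual basis that defines $S_1$.

The main result is the formula for the largest eigenvalue. Let $\xi$ be a
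random variable such that $M\xi$ is chi-squared with $M$ degrees of freedom,
and put
\begin{equation}\label{eq:F}
F(t)=\mathbb E\,(t-a\xi)^{-n},\qquad t\in\Omega.
\end{equation}
Let $\chi$ be the indicator function of $(z,\infty)$. The determinant below
is the usual regularized one for orthogonal ensembles. Its definition is
recalled in Section \ref{se:det}.

\begin{theorem}\label{thm:max}
Let $0<z<\infty$ and $c_0\in\Omega'$. Then
\begin{multline}\label{eq:max}
\mathbb P(\lambda_{\max}<z)=\\
C\int_\Gamma\exp\left(Mt-\frac12\int_{c_0}^t\int_0^\infty
\frac{S_1(x,x)}{s-ax}\,\D x\,\D s\right)\sqrt{\det(I-K\chi)}\;\D t,
\end{multline}
with $C=\kappa F(c_0)$. In the exponent, $S_1$ is taken at the parameter
value $s$, and $s$ runs along any path in $\Omega'$. The square root is the
one that is analytic on $\Omega'$ and positive at its real points. The
integrand extends analytically to the complement of the segment joining $0$
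and $az$, and $\Gamma$ winds once counter-clockwise around this segment.
Moreover, the exponential factor equals $e^{Mt}F(t)/F(c_0)$.
\end{theorem}

For $\tau\ge0$ any contour around $[0,z]$ will do, as in \cite{Mo1}. The
passage from a Pfaffian to a Fredholm determinant is the calculation of Tracy
and Widom \cite{TW1}, which we include in block form.

\begin{remark}
Our statements correct three misprints in \cite{Mo1}. The double integral in
(\ref{eq:max}) is printed there with coefficient $+1$, which would make the
right hand side vanish for $\tau=0$. The coefficient $-\frac12$ appears in
\cite{Mo2}. The standard term $-\epsilon(x-y)$ in (\ref{eq:K}) is omitted
there, and without it the determinant tends to $1$ instead of $0$ as
$z\to0$. Finally, the indices $N-2$, $N-1$ in (\ref{eq:ker}) are printed as
$2N-2$, $2N-1$ in the introduction of \cite{Mo1}.
\end{remark}

Apart from (\ref{eq:P0}) and standard properties of Laguerre polynomials, we
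quote only de Bruijn's identity and the continuity of regularized
determinants. Both are stated in Section \ref{se:det}.

\section{A contour integral for the j.p.d.f.}
Let $\nu$ be the uniform probability measure on the unit sphere of
$\mathbb R^N$.

\begin{lemma}\label{le:ell}
Let $b_1,\dots,b_N$ be real and let $q(u)=\sum_jb_ju_j^2$. For $t$ outside
the interval $[\min b_j,\max b_j]$,
\begin{equation}\label{eq:ell}
\prod_{j=1}^N(t-b_j)^{-\frac12}=\int\big(t-q(u)\big)^{-n}\,\D\nu(u).
\end{equation}
If $\Gamma$ winds once counter-clockwise around this interval, then
\begin{equation}\label{eq:sph}
\int e^{Mq(u)}\,\D\nu(u)=\frac{(n-1)!}{2\pi i\,M^{n-1}}
\int_\Gamma e^{Mt}\prod_{j=1}^N(t-b_j)^{-\frac12}\,\D t.
\end{equation}
\end{lemma}

\begin{proof}
For real $t>\max b_j$, consider the ellipsoid $\sum_j(t-b_j)x_j^2\le1$. Its
semi-axes are $(t-b_j)^{-1/2}$, and its radius in the direction $u$ is
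$(t-q(u))^{-1/2}$. So each side of (\ref{eq:ell}) is its volume divided by
that of the unit ball. Both sides are analytic off the interval: the right
side because $q(u)$ lies in the interval, and the left side because an even
number of factors change sign across $(-\infty,\min b_j)$. This proves
(\ref{eq:ell}).

Now multiply (\ref{eq:ell}) by $e^{Mt}$ and integrate over $\Gamma$. The
integrand on the right is bounded, so the integrals may be interchanged. The
residue of $e^{Mt}(t-q)^{-n}$ at $t=q$ is $M^{n-1}e^{Mq}/(n-1)!$, which gives
(\ref{eq:sph}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jpdf}]
We have $\Sigma^{-1}=I-2a\,vv^T$ and $\det\Sigma=1+\tau$. The density of $X$
is therefore its density for $\tau=0$ multiplied by
$(1+\tau)^{-M/2}e^{Ma\,v^TSv}$. The law of the eigenvalues does not depend on
$v$, so we may average this factor over $v$ with respect to $\nu$. The
average depends only on the eigenvalues of $S$, and hence
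\[
P(\lambda)=P_0(\lambda)\,(1+\tau)^{-M/2}
\int e^{Ma\sum_j\lambda_ju_j^2}\,\D\nu(u).
\]
Apply (\ref{eq:sph}) with $b_j=a\lambda_j$.
\end{proof}

\begin{remark}
For Haar distributed $g\in O(N)$, the vector $gv$ has law $\nu$. So
(\ref{eq:sph}) is Mo's formula for the rank 1 integral over $O(N)$. The
complex and quaternionic versions follow from the same lemma in dimension
$2N$ or $4N$, with each $b_j$ repeated two or four times.
\end{remark}

\section{The skew product and its orthogonal polynomials}
Fix $t\in\Omega$. For a polynomial $f$, put
\[
Df=w^{-1}\frac{\D}{\D x}\big(x(t-ax)wf\big).
\]
Direct differentiation gives
\begin{equation}\label{eq:Dx}
2Dx^j=Ma\,x^{j+2}-\big(Mt+a(2j+M-N+2)\big)x^{j+1}+(2j+M-N+1)t\,x^j,
\end{equation}
so $D$ maps $\Pol_j$ into $\Pol_{j+2}$. The function $x(t-ax)wf$ vanishes at
$0$ and at $\infty$, and $x(t-ax)w^2=x^{M-N}e^{-Mx}$. Therefore, for all
polynomials $f$ and $g$,
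\begin{equation}\label{eq:parts}
\epsilon(wDf)=x(t-ax)wf,\qquad
\langle g,Df\rangle_1=\langle g,f\rangle_2 .
\end{equation}

The next proposition is also due to Mo. It is not needed for the three
theorems, but it makes (\ref{eq:ker}) explicit.

\begin{proposition}\label{pro:sop}
For $k\ge1$ we have $\langle L_{2k},L_{2k-1}\rangle_1=0$. If
$\beta=\langle L_{2k-1},L_{2k-2}\rangle_1\ne0$, then for $m=2k,2k+1$ the
unique element of $L_m+\Pol_{2k-1}$ that is skew orthogonal to $\Pol_{2k-1}$
is
\[
\pi_m=L_m-\frac{\langle L_m,L_{2k-2}\rangle_1}{\beta}L_{2k-1}
+\frac{\langle L_m,L_{2k-1}\rangle_1}{\beta}L_{2k-2}.
\]
\end{proposition}

\begin{proof}
Let $l\ge1$. By (\ref{eq:parts}), a polynomial that is skew orthogonal to
$\Pol_l$ is orthogonal to $\Pol_{l-2}$ for $\langle\,,\rangle_2$. So the null
space of the skew product on $\Pol_l$ lies in the span of $L_l$ and
$L_{l-1}$, and it is trivial if $\langle L_l,L_{l-1}\rangle_1\ne0$. This
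cannot happen for $l=2k$, because $\Pol_{2k}$ has odd dimension. For $l=2k-1$
it shows that $\pi_m$ exists and is unique. By the same observation,
$\pi_m-L_m$ lies in the span of $L_{2k-1}$ and $L_{2k-2}$. Skew products with
these two polynomials give the coefficients.
\end{proof}

\section{The kernel and its Laguerre form}
\begin{proof}[Proof of Theorem \ref{thm:ker}]
Take $r_j=L_j$ and put $g_j=-h_j\sum_k\mu_{jk}L_k\in\Pol_{N-1}$. Then
\begin{equation}\label{eq:dual}
S_1(x,y)=w(x)\sum_{j=0}^{N-1}\frac{L_j(x)}{h_j}\,\epsilon(g_jw)(y).
\end{equation}
Since $\M$ is skew-symmetric with inverse $\mu$, we have
$\langle L_i,g_j\rangle_1=h_j\delta_{ij}$ for $i,j<N$. By (\ref{eq:parts}),
also $\langle L_i,DL_j\rangle_1=h_j\delta_{ij}$. Hence $DL_j-g_j$ is skew
orthogonal to $\Pol_{N-1}$. As $\M$ is invertible, such a polynomial is
determined by its terms of degree $N$ and higher, and these are the terms of
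$DL_j$.

For $j\le N-3$ there are no such terms. For the last two values of $j$,
(\ref{eq:lag}) and (\ref{eq:Dx}) give, modulo $\Pol_{N-1}$,
\begin{align*}
2DL_{N-2}&\equiv Ma\,L_N,\\
2DL_{N-1}&\equiv Ma\,x^{N+1}-\big(Mt+a(MN+1)\big)x^N\\
&\equiv Ma\,L_{N+1}-\big(Mt-a(M+N)\big)L_N .
\end{align*}
Therefore $g_j=DL_j$ for $j\le N-3$, while
\begin{align*}
g_{N-2}&=DL_{N-2}-\frac{Ma}{2}\pi_N,\\
g_{N-1}&=DL_{N-1}-\frac{Ma}{2}\pi_{N+1}+\frac{Mt-a(M+N)}{2}\pi_N .
\end{align*}
Substitute these into (\ref{eq:dual}). By (\ref{eq:parts}), the terms $DL_j$
contribute
\[
w(x)\,y(t-ay)w(y)\sum_{j=0}^{N-1}\frac{L_j(x)L_j(y)}{h_j},
\]
which is $K_2(x,y)$ by the Christoffel--Darboux formula. The other three
terms form the right hand side of (\ref{eq:ker}).
\end{proof}

\section{The partition function and the Fredholm determinant}\label{se:det}
Write $\mathbb E_0$ for expectation when $\tau=0$. For $0<z\le\infty$ and
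$t\in\Omega$, put
\begin{gather*}
F_z(t)=\mathbb E_0\Big[\mathbf 1_{\{\lambda_{\max}<z\}}
\prod_{j=1}^N(t-a\lambda_j)^{-\frac12}\Big],\\
\M_z=\int_0^z\!\!\int_0^z\epsilon(x-y)\phi(x)\phi(y)^T\,\D x\,\D y,
\end{gather*}
so that $\M_\infty=\M$. De Bruijn's identity \cite{dB} states that, for $N$
even and integrable functions $f_1,\dots,f_N$ on an interval,
\[
\int_{x_1<\dots<x_N}\det\big(f_j(x_k)\big)\,\D x
=\Pf\left(\iint\operatorname{sgn}(y-x)f_j(x)f_k(y)\,\D x\,\D y\right).
\]
Since $\det(r_j(\lambda_k))=\prod_{j<k}(\lambda_k-\lambda_j)$, this and
(\ref{eq:P0}) give
\begin{equation}\label{eq:pf}
F_z(t)=(-2)^nZ^{-1}\Pf\M_z .
\end{equation}

\begin{proposition}\label{pro:part}
We have $F_\infty=F$. The set $\Omega'$ is connected, contains every real
point of $\Omega$, and omits only isolated points of $\Omega$. On $\Omega'$,
\begin{equation}\label{eq:log}
\frac{F'(t)}{F(t)}=-\frac12\int_0^\infty\frac{S_1(x,x)}{t-ax}\,\D x.
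\end{equation}
\end{proposition}

\begin{proof}
By (\ref{eq:ell}), $F_\infty(t)=\int\mathbb E_0(t-a\,u^TSu)^{-n}\,\D\nu(u)$.
When $\tau=0$, the variable $Mu^TSu=|X^Tu|^2$ is chi-squared with $M$ degrees
of freedom for every unit vector $u$. Hence $F_\infty=F$, and by
(\ref{eq:pf}) the set $\Omega'$ is the set where $F\ne0$. The function $F$ is
analytic on the connected set $\Omega$. It is non-zero at the real points of
$\Omega$, because there $t-a\xi$ has a fixed sign. This proves the claims
about $\Omega'$.

Now take $r_j=x^j$. By (\ref{eq:pf}), $F^2$ is a constant multiple of
$\det\M$, so
\[
\frac{2F'}{F}=\tr(\mu\,\p_t\M)=-\frac12\iint\epsilon(x-y)\,
\phi(y)^T\mu\,\phi(x)\left(\frac1{t-ax}+\frac1{t-ay}\right)\D x\,\D y.
\]
The factor $\epsilon(x-y)\phi(y)^T\mu\,\phi(x)$ is symmetric in $x$ and $y$.
Its integral over $y$ is $\psi(x)^T\mu\,\phi(x)=S_1(x,x)$. This gives
(\ref{eq:log}).
\end{proof}

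As in \cite{TW2}, we let $K$ act on a weighted space,
\[
H=L^2\big((z,\infty),(1+x^2)\,\D x\big)\oplus
L^2\big((z,\infty),(1+x^2)^{-1}\D x\big).
\]
Define bounded operators $U:\mathbb C^N\to H$, $V:H\to\mathbb C^N$ and
$E:H\to H$ by
\[
Uc=(\phi^Tc,\ \psi^Tc),\qquad
V(f,g)=\int_z^\infty(\phi g-\psi f)\,\D x,\qquad
E(f,g)=\big(0,\ \epsilon(\chi f)\big).
\]
Since $\psi'=\phi$ and $\mu^T=-\mu$, definition (\ref{eq:K}) says that
$K=U\mu V-E$ on $H$. The operator $E$ is Hilbert--Schmidt, and the
determinant in Theorem \ref{thm:max} is
\[
\det(I-K\chi)=\det\big((I-K)e^{K}\big)\,e^{-\tr K_{11}-\tr K_{22}}.
\]
This is the ordinary determinant when $K$ has finite rank. Its first factor
is continuous in the Hilbert--Schmidt norm of $K$ \cite[Chapter 9]{S}.

\begin{proposition}\label{pro:det}
For $t\in\Omega'$ we have $\det(I-K\chi)=\big(F_z(t)/F(t)\big)^2$.
\end{proposition}

\begin{proof}
Since $E^2=0$, we have $I-K=(I+E)\big(I-(I-E)U\mu V\big)$. It follows that
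\begin{equation}\label{eq:fin}
\det(I-K\chi)=\det\big(I_N-\mu V(I-E)U\big).
\end{equation}
Indeed, if the one non-zero entry of $E$ is replaced by a finite rank
operator, this follows from $\det(I+E)=1$ and $\det(I-AB)=\det(I-BA)$. Both
sides are continuous in the Hilbert--Schmidt norm of that entry, so
(\ref{eq:fin}) holds for $E$ itself. Next,
\[
V(I-E)U=\int_z^\infty\phi\,\big(\psi-\epsilon(\chi\phi)\big)^T\D x
-\int_z^\infty\psi\,\phi^T\,\D y .
\]
The two terms, the second with its sign, are the integrals of
$\epsilon(x-y)\phi(x)\phi(y)^T$ over $\{x>z,\ y<z\}$ and over $\{y>z\}$.
These regions make up the complement of the square $[0,z]^2$ in the quadrant.
So $V(I-E)U=\M-\M_z$, and (\ref{eq:fin}) equals $\det\M_z/\det\M$. Now use
(\ref{eq:pf}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
By (\ref{eq:log}), the exponential factor in (\ref{eq:max}) is
$e^{Mt}F(t)/F(c_0)$, whichever path is used. The ratio $F_z/F$ is analytic on
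$\Omega'$. It is positive at the real points, because there
$\prod_j(t-a\lambda_j)^{-1/2}$ is real with a sign independent of $\lambda$.
By Proposition \ref{pro:det}, it is therefore the square root in the theorem.

The integrand in (\ref{eq:max}) is thus $e^{Mt}F_z(t)/F(c_0)$. By the
definition of $F_z$, this is analytic off the segment joining $0$ and $az$.
Finally, $\Gamma$ is admissible in Theorem \ref{thm:jpdf} whenever
$\lambda_{\max}<z$, and it stays at a positive distance from the segment.
Integrating (\ref{eq:jpdf}) over $\lambda_{\max}<z$ and applying Fubini's
theorem gives
\[
\mathbb P(\lambda_{\max}<z)=\kappa\int_\Gamma e^{Mt}F_z(t)\,\D t,
\]
which is (\ref{eq:max}).
\end{proof}

\end{document}
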